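# Egyptian fractions, Hodge theory, and effective rank-finiteness in odd exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** There are finitely many modular categories of each rank, but the known proof gives no computable bound on their dimensions. We prove such a bound for every modular category whose twist has odd order, without assuming integrality or unitarity. We also prove rank-finiteness for a class of spherical fusion categories that need be neither braided nor weakly integral. The method extends the Egyptian-fraction argument for integral modular categories to irrational denominators.

## 1. Introduction

All categories are over $\mathbb C$. The *exponent* $N$ of a spherical fusion category is the order of the twist of its Drinfeld center. For a modular category it is the order of the $T$-matrix. By the Cauchy theorem of [BNRW], $N$ is odd exactly when the global dimension has odd norm.

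### Previous results

Bruillard, Ng, Rowell and Wang [BNRW] proved that there are finitely many modular categories of rank $r$. Their proof uses Evertse's theorem on $S$-unit equations, which is ineffective. It gives no computable bound on dimensions or fusion coefficients (see also [Sh]), so it cannot certify that a list of categories is complete. This matters in practice. The rank 12 classification of Ng, Rowell and Wen [NRW] has possible exceptions at levels 5, 7 and 14, where an infinite search was replaced by a finite one.

An explicit bound in all ranks is known for weakly integral categories. Landau's argument, applied to the Egyptian fraction
$$1=\sum_i \frac1{\dim(\mathcal C)/d_i^2},\tag{1}$$
gives a doubly exponential bound [ENO, BR]. Alekseyev, Bruns, Palcoux and Petrov [ABPP] combined (1) with Galois symmetry to classify integral modular data up to rank 13. Dong and Palcoux [DP] reached rank 14.

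For fusion categories without a braiding, finiteness itself is open. It is known for weakly integral categories [ENO], in rank 2, and for pivotal categories of rank 3 [O] and rank 4 [DPP].

### New results

**Theorem A.** Every modular category $\mathcal C$ of rank $r$ and odd exponent satisfies
$$\log_2\operatorname{FPdim}(\mathcal C)\le 25\,r^7\,2^r .$$
Consequently there is an algorithm which, given $r$, lists the modular data of all such categories and halts.

The bound is doubly exponential, as in the integral case. The main new ingredient holds for every exponent.

**Theorem B.** Let $X$ be a simple object of a modular category of exponent $N$, and put $\rho=\dim\operatorname{End}(X\otimes X^*)$. For every simple summand $Z$ of $X^*\otimes X$, the categorical dimensions satisfy
$$|d_Z|\le (4N)^{6\rho^2}\,d_X^2 .$$

**Theorem C.** Let $\mathcal C$ be a spherical fusion category of rank $r$ and odd exponent, and put $K=\mathbb Q(\operatorname{FPdim}\mathcal C)$. If $[K:\mathbb Q]$ is prime, or more generally if $2$ is inert in $K$, then
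$$\operatorname{FPdim}(\mathcal C)\le r^{2^{r(r+1)}}.$$
Hence there are finitely many such categories of each rank.

Theorem C covers all spherical fusion categories of odd exponent whose Frobenius–Perron dimension is quadratic or cubic. Its proof also excludes the first open case in Schopieray's list of small global dimensions [Sc] (Corollary 7).

**Scope.** Effective rank-finiteness for even exponent remains open, and our bounds are too large for practical enumeration. Theorems A and B use Godfard's theorem on Hodge structures [G1, G2], stated in §4.1. Theorem C does not.

**Method.** In the integral setting of [ABPP], the denominators in (1) are constant on Galois orbits. We show that it suffices for them to be comparable on each orbit (§2). In odd exponent, their ratios are controlled by one simple object whose tensor square is multiplicity-free (§3). The four-point conformal block of this object has dimension at most $r$, so Hodge theory gives estimates valid in every Galois conjugate (§§4–5).

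## 2. Egyptian fractions with algebraic denominators

**Lemma 1.** Let $f_1,\dots,f_n$ be a Galois-stable multiset of totally positive algebraic integers with $\sum 1/f_i=1$. Let $R,\kappa\ge1$, and suppose $f_i\le Rf_j^{\kappa}$ whenever $f_i$ and $f_j$ are conjugate. Then every $f_i$ is at most $(nR)^{(\kappa+1)^n}$.

*Proof.* Let $I$ be a proper Galois-stable submultiset, possibly empty. Its product $P$ is a positive integer. The number $P(1-\sum_I1/f_i)$ is a positive rational algebraic integer, so it is at least $1$. Hence some $f_j$ outside $I$ satisfies $f_j\le nP$.

Add the $k$ distinct conjugates of $f_j$ to $I$. Each is at most $(nRP)^\kappa$, so the new product $P'$ satisfies
$$nRP'\le (nRP)^{\kappa k+1}\le (nRP)^{(\kappa+1)^k}.$$
Starting from $I=\emptyset$, we obtain $nR\prod f_i\le(nR)^{(\kappa+1)^n}$. Every $f_i$ is at least $1$, so the claim follows. ∎

## 3. Galois conjugates of the unit object

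Let $\mathcal C$ be modular, with simple objects $X_0=\mathbf 1,\dots,X_{r-1}$, dimensions $d_i$, twists $\theta_i$ and unnormalized $S$-matrix $S$. Put $D=\sum d_i^2$. In the complexified Grothendieck ring, put
$$\omega_m=\sum_i d_i\theta_i^mX_i .$$
We use the following standard facts; see [BK, EGNO] for (a) and (c).

**(a)** The $d_i$ are nonzero totally real algebraic integers of degree at most $r$. The distinct characters of the Grothendieck ring are $\chi_l(X_i)=S_{il}/d_l$. They satisfy $\overline{\chi_l}=\chi_{l^*}$ and $|\chi_l(X)|\le\operatorname{FPdim}X$. Their formal codegrees are
$$f_l=\sum_i\chi_l(X_i)\chi_l(X_i^*)=D/d_l^2 .$$

**(b)** The group $\operatorname{Gal}(\mathbb Q^{ab}/\mathbb Q)$ permutes the indices by $\sigma\circ\chi_l=\chi_{\sigma l}$, so $\sigma(f_l)=f_{\sigma l}$. Galois symmetry [DLN, Theorem II] gives $\theta_{\sigma l}=\theta_{\sigma0}\,\sigma^2(\theta_l)$.

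**(c)** We have $\chi_l(\omega_{\pm1})=p_\pm\theta_l^{\mp1}$, where the Gauss sums satisfy $p_+p_-=D$.

**(d)** The indicator $\nu_2(X_i)$ is $\pm1$ if $X_i$ is self-dual, and $0$ otherwise. Bantay's formula [NS1, Theorem 7.5] says
$$\sum_i\nu_2(X_i)X_i=\omega_2\omega_{-2}/D .$$

Put $W_\sigma=X_{\sigma0}$. This object is self-dual because $\chi_{\sigma0}$ is real-valued. Since $S_{l,\sigma0}=\sigma(d_l)d_{\sigma0}$ and $d_{\sigma0}^2=D/\sigma(D)$, we have
$$\chi_l(W_\sigma)^2=f_l/\sigma(f_l).\tag{2}$$

Fix $\tau\in\operatorname{Gal}(\mathbb Q^{ab}/\mathbb Q)$ such that $\tau(\zeta)^2=\zeta$ for every root of unity $\zeta$ of odd order. Put $W=W_\tau$. Identities of the following kind go back to work of Bantay and Gannon on the Galois action [Ba, Ga]. We include a proof.

**Lemma 2.** If $N$ is odd, then
$$\chi_l(\omega_2\omega_{-2})/D=f_l/\tau(f_l)\tag{3}$$
for every $l$. Moreover, $W\otimes W$ is the direct sum of all self-dual simple objects, each occurring once.

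*Proof.* Put
$$a_m=\frac{d_l\,\chi_l(\omega_m)}D=\sum_i\frac{\theta_i^m\,\chi_i(X_l)}{f_i}.$$
By (c), $a_1a_{-1}=1/f_l$. Since $N$ is odd, (b) gives
$$\tau(\theta_i)=\tau^2(\theta_i)^2=(\theta_{\tau i}/\theta_{\tau0})^2 .$$
Reindexing the sum gives $\tau(a_{\pm1})=\theta_{\tau0}^{\mp2}a_{\pm2}$. Thus $a_2a_{-2}=1/\tau(f_l)$, which is (3).

By (2), (3) and (d), the elements $W^2$ and $\sum\nu_2(X_i)X_i$ agree under every character, so they are equal. The coefficients of $W^2$ are nonnegative, so every nonzero indicator is $1$. ∎

## 4. Proof of Theorem B

The ratio $d_Z/d_X^2$, multiplied by a positive integer, is an eigenvalue of a product of two idempotents. We bound this eigenvalue using Hodge metrics. The difficulty is that the idempotents need not be self-adjoint for a given polarization. We show that, after many auxiliary strands are added, they are self-adjoint up to operators of negligible rank.

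### 4.1 Hodge structures

A polarized complex variation of Hodge structure (VHS) is a flat bundle with a smooth grading $\bigoplus H^p$ and a flat Hermitian form $Q$, subject to two conditions.

- The $H^p$ are $Q$-orthogonal and definite, with opposite signs on $H^p$ and $H^{p-1}$. If $C$ denotes this sign operator, the *Hodge metric* is $h(v,w)=Q(Cv,w)$.
- The connection is $\nabla^0+\Phi+\Phi^*$, where $\nabla^0$ preserves $h$ and the grading, and $\Phi$ is a $(1,0)$-form lowering the degree by $1$.

Let $\mathcal M_m$ be the moduli stack of stable genus-zero twisted curves with $m+1$ marked points and level $4N$, denoted ${}^1\overline{\mathcal M}_{0,m}(4N)$ in [G2, §2]. Its fundamental group is the pure braid group on $m$ strands modulo the $4N$-th powers of Dehn twists. In $\mathcal C$, every Dehn twist has order dividing $N$. So for simple objects $Z_i$, the space $\operatorname{Hom}(Z_0,Z_1\otimes\dots\otimes Z_m)$ defines a local system $\mathcal V(Z_0;Z_1,\dots,Z_m)$ on $\mathcal M_m$.

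On the boundary stratum where the points $a,\dots,b$ collide, this local system splits as
$$\bigoplus_j\mathcal V(X_j;Z_a,\dots,Z_b)\otimes\mathcal V(Z_0;Z_1,\dots,Z_{a-1},X_j,Z_{b+1},\dots,Z_m).\tag{4}$$

**Theorem (Godfard [G1, §1.3], using [G2]).** These local systems admit polarizable VHS for which all the splittings (4) are isomorphisms of VHS.

We do not assume any compatibility between the polarizations. We identify fibers by parallel transport through ordered real configurations. This transport realizes the associativity constraints.

### 4.2 A bound on parallel transport

The next lemma is an explicit form of the Schwarz lemma for period maps. The idea of using it to bound monodromy in all Galois conjugates is Deligne's [De]. The differential inequality is as in Simpson [Si].

**Lemma 3.** Let $U$ be a polarized VHS on the unit disc which is a direct sum of sub-VHS of rank at most $\rho$. Every flat section $s$ satisfies
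$$\|s\|_z\le \exp\!\big(\sqrt2\,\rho^{3/2}\operatorname{dist}(z,z')\big)\,\|s\|_{z'},$$
where the distance is hyperbolic, of curvature $-1$.

*Proof.* The $Q$-orthogonal complement of a sub-VHS is a complementary sub-VHS, and the two are also $h$-orthogonal. By Gram–Schmidt we may assume that $U$ has rank at most $\rho$.

Write $\Phi=\varphi\,dz$, and let $|\cdot|$ be the Hilbert–Schmidt norm. Flatness says that $\varphi$ is holomorphic and that $\nabla^0$ has curvature $-[\varphi,\varphi^*]\,dz\wedge d\bar z$. Where $\varphi\ne0$, the curvature inequality for a holomorphic section therefore gives
$$\partial_z\partial_{\bar z}\log|\varphi|^2\ge |[\varphi,\varphi^*]|^2/|\varphi|^2 .$$

Let $J$ act on each nonzero $H^p$ by the largest $j\ge0$ such that $H^p,H^{p-1},\dots,H^{p-j}$ are all nonzero. Then $[J,\varphi]=-\varphi$ and $|J|^2\le\rho^3$. Hence
$$|\varphi|^2=|\operatorname{tr}(J[\varphi,\varphi^*])|\le\rho^{3/2}\,|[\varphi,\varphi^*]| .$$
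So $u=|\varphi|^2/(2\rho^3)$ satisfies $\partial_z\partial_{\bar z}\log u\ge2u$. Ahlfors' lemma gives $u\le(1-|z|^2)^{-2}$. For a nonzero flat section,
$$\big|d\log\|s\|\big|\le2|\varphi|\,|dz|\le\sqrt2\,\rho^{3/2}\,\frac{2|dz|}{1-|z|^2}.$$
Integrate along a geodesic. ∎

The stack $\mathcal M_3$ is a gerbe over the sphere with three orbifold points of order $4N$. The uniformization of this orbifold by the disc lifts to $\mathcal M_3$. Let $z_0$ and $z_1$ be the boundary points corresponding to the bracketings $(12)3$ and $1(23)$.

The real interval from $z_0$ to $z_1$ lifts to a side of a hyperbolic triangle with all angles $\alpha=\pi/(4N)$. Its length $\ell$ satisfies $\cosh\ell=\cos\alpha/(1-\cos\alpha)$, so
$$e^\ell\le \sin^{-2}(\alpha/2)\le(4N)^2 .$$
Thus, for a polarized VHS on $\mathcal M_3$ that is a direct sum of sub-VHS of rank at most $\rho$,
$$\Lambda^{-1}\|v\|_{z_0}\le\|v\|_{z_1}\le\Lambda\|v\|_{z_0},\qquad \Lambda=(4N)^{3\rho^2}.\tag{5}$$

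### 4.3 Almost self-adjoint projections

We may assume $r>1$. Put
$$Y=\bigoplus_iX_i,\qquad y=\operatorname{FPdim}Y,\qquad A=X\otimes X^*\otimes X\otimes\bigotimes_i(X_i\otimes X_i^*),$$
and let $V_n=\operatorname{Hom}(Y,A\otimes Y^{\otimes n})$. For any object $B$,
$$\operatorname{FPdim}(B)/y\le\dim\operatorname{Hom}(Y,B)\le\operatorname{FPdim}(B).\tag{6}$$

Decomposing each $Y$ into simple objects expresses $V_n$ as a direct sum of fibers of Godfard's VHS. Choose a polarization on each, and let $Q$ be their orthogonal sum. It is nondegenerate and invariant under pure braids. Write $\dagger$ for the $Q$-adjoint.

The algebra $\operatorname{End}(A)$ acts on every $V_n$. For sequences of operators on the $V_n$, write $a\approx b$ if $\operatorname{rank}(a-b)=o(y^n)$ as $n\to\infty$. This relation respects linear combinations with fixed coefficients, products and adjoints.

**Lemma 4.** Let $B$ be the tensor product of two adjacent, mutually dual strands of $A$. Let $e\in\operatorname{End}(A)$ be the projection onto the unit summand of $B$. Then $e^\dagger\approx e$.

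*Proof.* Write $A=A'\otimes B\otimes A''$. Let $g_j$ be the pure braid that carries $B$ over $A''\otimes Y^{\otimes(j-1)}$, once around the $j$-th copy of $Y$, and back. It is natural in $B$, so $g_je=eg_j=e$. Let $I\subset V_n$ be the common fixed space of $g_1,\dots,g_n$. It contains $\operatorname{im}e$. We first show that
$$\delta:=\dim I-\operatorname{rank}e\le\operatorname{FPdim}(A)\,(y-1/y)^n.\tag{7}$$

Fix a simple summand $c\ne\mathbf 1$ of $B$. Let $F_j$ be the largest subobject of $A'\otimes c\otimes A''\otimes Y^{\otimes j}$ fixed by $g_1,\dots,g_j$. Braid $c$ to the right, so that we have an inclusion
$$\iota:F_{j-1}\to L\otimes c,\qquad L=A'\otimes A''\otimes Y^{\otimes(j-1)}.$$
Then $g_j$ becomes $1_L\otimes\mu$, where $\mu$ is the double braiding on $c\otimes Y$. So $F_j$ is the kernel of
$$\gamma=(1_L\otimes(\mu-1))\circ(\iota\otimes1_Y).$$

Modularity gives $\mu\ne1$. The trace pairing on $\operatorname{End}(c\otimes Y)$ is nondegenerate and $c$ is simple. Hence there is $\psi\in\operatorname{End}(c\otimes Y)$ such that the partial trace of $\psi(\mu-1)$ over $Y$ is $1_c$.

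It follows that $\iota$ is the partial trace of $(1_L\otimes\psi)\gamma$. Thus the monomorphism $\iota$ factors through $\operatorname{im}(\gamma)\otimes Y^*$, and
$$\operatorname{FPdim}(F_{j-1})\le y\operatorname{FPdim}(\operatorname{im}\gamma).$$
Therefore
$$\operatorname{FPdim}(F_j)=y\operatorname{FPdim}(F_{j-1})-\operatorname{FPdim}(\operatorname{im}\gamma)\le(y-1/y)\operatorname{FPdim}(F_{j-1}).$$
Iterating, summing over the summands $c$ with multiplicity, and using (6) proves (7).

The $g_j$ preserve $Q$, so $I^\perp=\sum_j\operatorname{im}(g_j-1)\subset\ker e$. The subspace $\operatorname{im}e\oplus I^\perp$ has codimension $\delta$, and its two summands are orthogonal. The form $Q(ev,w)-Q(v,ew)$ vanishes when $v$ and $w$ both lie in this subspace. So $\operatorname{rank}(e-e^\dagger)\le2\delta=o(y^n)$. ∎

We use three kinds of projections in $\operatorname{End}(A)$:

- $e_{12}$ is the unit projection on the first two strands.
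- $\varepsilon$ is the product of the unit projections on the $r$ auxiliary pairs $X_i\otimes X_i^*$.
- $\pi_j$ is the $X_j$-isotypic projection on the second and third strands.

Write $Z=X_k$, and put $E=e_{12}\varepsilon$ and $P=\pi_k\varepsilon$. Both are idempotents.

**Lemma 5.** $E^\dagger\approx E$ and $P^\dagger\approx P$.

*Proof.* Both $E$ and $\varepsilon$ are products of commuting projections covered by Lemma 4. So $E^\dagger\approx E$ and $\varepsilon^\dagger\approx\varepsilon$.

Let $u_i$ be the pure braid that carries the first strand of the pair $X_i\otimes X_i^*$ over the intervening strands, once around the second and third strands of $A$, and back. In $\varepsilon u_i\varepsilon$, this strand closes to a loop around those two strands. Hence
$$\varepsilon u_i\varepsilon=\sum_j\lambda_{ij}\pi_j\varepsilon,\qquad 
\varepsilon u_i^{-1}\varepsilon=\sum_j\overline{\lambda_{ij}}\,\pi_j\varepsilon,\qquad 
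\lambda_{ij}=\frac{S_{ij}}{d_id_j}.$$
Since $S$ is invertible, there are scalars $b_i$ with $\sum_ib_i\lambda_{ij}=\delta_{jk}$. Then $P=\sum b_i\,\varepsilon u_i\varepsilon$. As $u_i^\dagger=u_i^{-1}$,
$$P^\dagger\approx\sum_i\overline{b_i}\,\varepsilon u_i^{-1}\varepsilon=P.\qquad∎$$

### 4.4 End of the proof

Let $m\ge1$ be the multiplicity of $Z$ in $X^*\otimes X$. The left partial trace of $\pi_k$ is $(md_Z/d_X)1_X$. Therefore
$$EPE=\lambda E,\qquad\lambda=md_Z/d_X^2 .$$

Restrict the VHS with fiber $V_n$ to the stratum where the first three points collide. Fix the remaining moduli at a real point where each auxiliary pair has also collided. This leaves a VHS on $\mathcal M_3$. By (4), it has a sub-VHS
$$U=\mathcal V(X;X,X^*,X)\otimes M,$$
with $M$ constant, on which the first three strands fuse to $X$ and $\varepsilon=1$. It has the following properties.

- $U$ contains $\operatorname{im}E$ and is preserved by $E$ and $P$.
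- $U$ is polarized by $Q$ and is a direct sum of sub-VHS of rank $\rho$, so (5) applies.
- By (4), $E$ preserves the Hodge grading of $U$ at $z_0$, and $P$ preserves it at $z_1$.

Suppose an idempotent $R$ preserves $U$ and its grading at $z$, and $v\in U$ satisfies $R^\dagger v=Rv$. Then $R$ commutes with $C$ on $U$, so
$$h(Rv,v)=Q(RCRv,v)=Q(CRv,R^\dagger v)=h(Rv,Rv).$$
By Cauchy–Schwarz,
$$\|Rv\|_z\le\|v\|_z.\tag{8}$$

By (6), $\operatorname{rank}E\ge y^{n-1}$. By Lemma 5, the conditions
$$P^\dagger x=Px,\qquad E^\dagger Px=EPx$$
define a subspace of codimension $o(y^n)$. For large $n$, some nonzero $x\in\operatorname{im}E$ satisfies both. Using (8) and (5) alternately,
$$|\lambda|\,\|x\|_{z_0}=\|EPx\|_{z_0}\le\|Px\|_{z_0}\le\Lambda\|Px\|_{z_1}\le\Lambda\|x\|_{z_1}\le\Lambda^2\|x\|_{z_0}.$$
Thus $|\lambda|\le(4N)^{6\rho^2}$, which proves Theorem B. ∎

## 5. Proof of Theorem A

**Step 1: the exponent.** For each $i$, some power $\tau^j$ with $1\le j\le r^2$ fixes both $0$ and $i$. By (b), $\tau^{2j}(\theta_i)=\theta_i$. Raising this to the power $4^j$ gives $\theta_i=\theta_i^{4^j}$. So every twist has order less than $4^{r^2}$. Since $\theta_0=1$, we get $4N\le4^{r^3}$, and
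$$\beta:=(4N)^{6r^2}\le2^{12r^5}.$$

**Step 2: self-dual objects.** By Lemma 2, $\dim\operatorname{End}(W\otimes W)\le r$, and $W\otimes W$ contains every self-dual simple object. Galois conjugates of $\mathcal C$ are modular, with the same fusion rules and exponent. Applying Theorem B to each gives
$$|\sigma(d_k)|\le \beta\,\sigma(d_W^2)\tag{9}$$
for every $\sigma$ and every self-dual $X_k$.

Taking $k=0$ shows that every conjugate of $d_W^2$ is at least $1/\beta$. But $d_W^2=D/\tau(D)$ has norm $1$ and at most $r$ conjugates. So every conjugate of $d_W^2$ is at most $\beta^{r-1}$.

By (9), every conjugate of $d_k$ then has absolute value at most $\beta^r$. Since $d_k$ is a nonzero algebraic integer of degree at most $r$,
$$\beta^{-r(r-1)}\le|d_k|\le \beta^r\qquad\text{for every self-dual }X_k.\tag{10}$$

**Step 3: conjugate denominators.** Let $\chi_p=\operatorname{FPdim}$. For every $\sigma$, the characters $\chi_p$ and $\chi_{\sigma p}$ are real-valued, because $\sigma$ commutes with complex conjugation. So $X_p$ and $X_{\sigma p}$ are self-dual. By (2) and (10), for every $l$,
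$$\frac{f_l}{\sigma(f_l)}=\chi_l(W_\sigma)^2\le\chi_p(W_\sigma)^2=\frac{d_{\sigma p}^2}{d_p^2}\le \beta^{2r^2}\le2^{24r^7}.$$

**Step 4: the Egyptian fraction.** Apply Lemma 1 to (1), with $n=r$, $\kappa=1$ and $R=2^{24r^7}$. Since $\operatorname{FPdim}(\mathcal C)=f_p$,
$$\operatorname{FPdim}(\mathcal C)\le(rR)^{2^r}\le2^{25r^72^r}.$$

**The algorithm.** The fusion coefficients are at most $\operatorname{FPdim}(\mathcal C)$, and Step 1 bounds the orders of the twists. So one can list the finitely many candidates for the fusion ring, dimension character and twists. These determine $S$ by the balancing equation. For each candidate, existence of a modular category is equivalent to solvability of a finite polynomial system with algebraic coefficients [DHW], which is decidable. ∎

## 6. Fusion categories without a braiding

Let $\mathcal C$ be spherical, of rank $r$, global dimension $\Delta$ and odd exponent $N$. We apply §3 to its center $\mathcal Z(\mathcal C)$, which is modular of dimension $\Delta^2$. Let $\mathrm{Forg}$ be the forgetful functor.

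We use the following facts from [O, §2]. Each irreducible complex representation $M$ of the Grothendieck ring of $\mathcal C$ has a formal codegree $f_M$.

- The $f_M$ are totally positive algebraic integers. Counted with multiplicities $\dim M$, they form a Galois-stable multiset of size at most $r$, containing $\Delta$ and $\operatorname{FPdim}(\mathcal C)$.
- The coefficient of $\mathbf 1$ in an element $x$ is $\sum_M\operatorname{tr}_M(x)/f_M$. In particular, $\sum_M\dim M/f_M=1$.
- For each $M$ there is a simple central object $X_l$, of dimension $\Delta/f_M$, such that $\mathrm{Forg}(x)$ acts on $M$ by the scalar $\chi_l(x)$. Thus $f_l=f_M^2$.

Dimensions of central objects lie in $\mathbb Q(\zeta_N)$ [NS2]. Hence so do $\Delta=\sum_M\dim M\cdot\Delta/f_M$ and all the $f_M$.

The next lemma is analogous to the involution count of Brauer and Fowler.

**Lemma 6.** The number of self-dual simple objects of $\mathcal C$ is
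$$\sum_M\dim M\cdot\frac{f_M}{\tau(f_M)^2}.$$
In particular, $f_M\le r\,\tau(f_M)^2$.

*Proof.* Put $\nu=\sum\nu_2(X)X$, summed over the simple objects of $\mathcal C$. The indicator formula [NS1, Theorem 4.1] says $\nu=\mathrm{Forg}(\omega_2)/\Delta$. So $\nu$ acts on $M$ by the scalar $\chi_l(\omega_2)/\Delta$, which is real because $\nu$ is self-adjoint.

Since $\chi_l(\omega_{-2})=\overline{\chi_l(\omega_2)}$, equation (3) shows that the square of this scalar is $f_M^2/\tau(f_M)^2$. Now take the coefficient of $\mathbf 1$ in $\nu^2$. ∎

**Proof of Theorem C.** Applied to the Frobenius–Perron character of the center, (2) gives
$$\operatorname{FPdim}(W_\sigma)=\operatorname{FPdim}(\mathcal C)/\sigma(\operatorname{FPdim}\mathcal C).$$
So $\sigma$ fixes $K$ exactly when $W_\sigma$ is invertible. In that case $W_\sigma^2=1$, and (2) shows that $\sigma$ fixes every $f_M$. Hence all the $f_M$ lie in $K$.

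The restriction $\tau|_K$ is the inverse of the Frobenius element at $2$. It generates $\operatorname{Gal}(K/\mathbb Q)$ exactly when $2$ is inert.

If $\tau|_K$ is trivial, then $W$ is invertible. By Lemma 2, the unit is then the only self-dual simple central object. So every $W_\sigma$ is the unit, and $K=\mathbb Q$. This proves that $2$ is inert whenever $[K:\mathbb Q]$ is prime.

Now suppose $2$ is inert. Lemma 6 gives $rf\le(r\,\tau(f))^2$ for every formal codegree $f$. Every conjugate $f'$ of $f$ is $\tau^j(f)$ for some $0\le j<r$. Iterating,
$$f\le(rf')^{\kappa},\qquad\kappa=2^{r-1}.$$
Lemma 1, with $R=r^\kappa$, gives
$$\operatorname{FPdim}(\mathcal C)\le r^{(\kappa+1)^{r+1}}\le r^{2^{r(r+1)}}.$$
There are therefore finitely many possible fusion rings. Each has finitely many categorifications by Ocneanu rigidity [ENO]. ∎

Schopieray [Sc] determined the global dimensions of spherical fusion categories below $\sqrt5$, except for the numbers
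$$D_m=\sqrt5\,(1-\phi^{-2m}),\qquad m\ge4,$$
where $\phi$ is the golden ratio.

**Corollary 7.** Suppose the global dimension of a spherical fusion category is a quadratic irrational of odd norm, in whose field $2$ is inert. Then its two conjugates $\Delta_-<\Delta_+$ satisfy $\Delta_+\le\Delta_-^5$. In particular, $D_m$ is not the global dimension of a spherical fusion category when $m\ge4$ and $3\nmid m$.

*Proof.* The exponent is odd, and $\tau$ exchanges $\Delta_+$ and $\Delta_-$. Lemma 6 gives $\Delta_+\le r\Delta_-^2$. For every $\sigma$, Cauchy–Schwarz gives
$$\sum_X|\sigma(d_X)\,\sigma\tau(d_X)|\le\sqrt{\Delta_+\Delta_-}.$$
Average over $\operatorname{Gal}(\mathbb Q(\zeta_N)/\mathbb Q)$. Each term has average at least $1$, by the arithmetic–geometric mean inequality applied to the nonzero algebraic integer $d_X\tau(d_X)$. So $r\le\sqrt{\Delta_+\Delta_-}$, and $\Delta_+\le\Delta_-^5$.

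The conjugate of $D_m$ is $\phi^{2m}D_m$. Its norm is $5(L_{2m}-2)$, where $L_n$ is the $n$-th Lucas number, and this is odd when $3\nmid m$. Since $2$ is inert in $\mathbb Q(\sqrt5)$, we would have $\phi^{2m}\le D_m^4<25$. This fails for $m\ge4$. ∎

## References

[ABPP] M. A. Alekseyev, W. Bruns, S. Palcoux, F. V. Petrov, *Classification of integral modular data up to rank 13*, arXiv:2302.01613.

[Ba] P. Bantay, *The kernel of the modular representation and the Galois action in RCFT*, Comm. Math. Phys. 233 (2003).

[BK] B. Bakalov, A. Kirillov, *Lectures on Tensor Categories and Modular Functors*, AMS, 2001.

[BNRW] P. Bruillard, S.-H. Ng, E. Rowell, Z. Wang, *Rank-finiteness for modular categories*, J. Amer. Math. Soc. 29 (2016).

[BR] P. Bruillard, E. Rowell, *Modular categories, integrality and Egyptian fractions*, Proc. Amer. Math. Soc. 140 (2012).

[De] P. Deligne, *Un théorème de finitude pour la monodromie*, Progr. Math. 67 (1987).

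[DHW] O. Davidovich, T. Hagge, Z. Wang, *On arithmetic modular categories*, arXiv:1305.2229.

[DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015).

[DP] J. Dong, S. Palcoux, *A new criterion for integral modular categorification*, arXiv:2510.10311.

[DPP] J. Dong, S. Palcoux, A. Plessis, *Classifying Grothendieck rings of pivotal fusion categories of rank four*, arXiv:2609.33272.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

[ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).

[G1] P. Godfard, *Hodge structures on conformal blocks*, arXiv:2406.07459 (version 2 or later).

[G2] P. Godfard, *Semisimplicity of conformal blocks*, arXiv:2507.06318.

[Ga] T. Gannon, *Modular data: the algebraic combinatorics of conformal field theory*, J. Algebraic Combin. 22 (2005).

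[NRW] S.-H. Ng, E. Rowell, X.-G. Wen, *Classification of modular data up to rank 12*, arXiv:2308.09670.

[NS1] S.-H. Ng, P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007).

[NS2] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010).

[O] V. Ostrik, *Pivotal fusion categories of rank 3*, Mosc. Math. J. 15 (2015).

[Sc] A. Schopieray, *The dimension block of a spherical fusion category*, arXiv:2609.35287.

[Sh] C. Shen, *Maximal total quantum dimension at bounded rank in Dijkgraaf–Witten theories*, arXiv:2609.26914.

[Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).
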